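\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\Cin}{C_{\rm in}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large Fourier mode for 3-D Navier-Stokes equations]{A pointwise approach to large Fourier mode solutions of 3-D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Y. Liu and P. Zhang that 3-D Navier-Stokes equations are globally well-posed for data with a single large angular frequency $N$, and that the solution stays concentrated on this frequency. The proof dominates every term of the Picard series by the Poisson integral of the profile. We recover all the assertions of their theorem, with better rates, except for the weight $\sqrt{2N}$ placed on the swirl of the second harmonic. We show that this one assertion is false under their hypotheses, find the optimal weight, and prove the original assertion under one more integrability condition.
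\end{abstract}

\maketitle

\section{Introduction}

We are concerned with global strong solutions of the incompressible Navier-Stokes system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=0,\qquad (t,x)\in\R^+\times\R^3,\\
&\dive u=0,\qquad u|_{t=0}=\uin,
\end{aligned}\right.
\end{equation}
with velocity $u$ and pressure $P$. By Leray's theory \cite{Leray} (see also \cite{RRS}), a solenoidal $\uin\in H^1$ generates a unique maximal strong solution $u\in C([0,T^*[;H^1)\cap L^2_{\rm loc}([0,T^*[;H^2)$, and $\|\nabla u(t)\|_{L^2}$ is unbounded if $T^*<\infty$.

Several structural assumptions on large data are known to give $T^*=\infty$. Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich \cite{UY} treated axisymmetric data without swirl, and Chemin and Gallagher \cite{CG} treated data that vary slowly in one direction. Liu and Zhang \cite{LZ} considered data that oscillate rapidly around an axis. In cylindrical coordinates $(r,\theta,z)$, with the usual frame $(\vv e_r,\vv e_\theta,\vv e_z)$, these data are
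\begin{equation}\label{data}
\uin=\bigl(a^r\vv e_r+N^{-1}a^\theta\vv e_\theta+a^z\vv e_z\bigr)\cos N\theta
+\bigl(b^r\vv e_r+N^{-1}b^\theta\vv e_\theta+b^z\vv e_z\bigr)\sin N\theta .
\end{equation}
The profile $\Phi=(a^r,a^\theta,a^z,b^r,b^\theta,b^z)$ is a function of $(r,z)$. It belongs to the Banach space $\cM$ of profiles such that
\[
\|\Phi\|_{\cM}:=\|r^{\frac12}\Phi\|_{L^6}+\|\Phi\|_{L^2}+\|(\partial_r\Phi,\partial_z\Phi)\|_{L^2}+\|r^{-1}\Phi\|_{L^2}<\infty,
\]
all norms being taken on $\R^3$, and such that
\begin{equation}\label{div}
\partial_ra^r+\frac{a^r}r+\partial_za^z+\frac{b^\theta}r=0,\qquad
\partial_rb^r+\frac{b^r}r+\partial_zb^z-\frac{a^\theta}r=0 .
\end{equation}
To state their result, we introduce the scale-invariant norms
\[
\|f\|_{(p)}:=\|r^{1-\frac3p}f\|_{L^p},\qquad [f]_p:=\|r^{1-\frac3p}f\|_{L^\infty(\R^+;L^p)} .
\]
Theorem 1.1 of \cite{LZ} asserts that for $N>N_0(\|\Phi\|_{\cM})$ the solution is global and has the form
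\begin{equation}\label{series}
u^j=u^j_0(t,r,z)+\sum_{k\ge1}\bigl(u^j_k(t,r,z)\cos kN\theta+v^j_k(t,r,z)\sin kN\theta\bigr),\qquad j=r,\theta,z.
\end{equation}
It further asserts that whenever
\begin{equation}\label{param}
5<p<6,\qquad 1<\beta<\frac{p-1}4,\qquad 0<\alpha<\frac{p-3-2\beta}4,
\end{equation}
the vectors $u_0=(u_0^r,u_0^\theta,u_0^z)$ and $\varpi_k=(u^r_k,v^r_k,u^z_k,v^z_k,\sqrt{kN}u^\theta_k,\sqrt{kN}v^\theta_k)$ satisfy
\begin{equation}\label{claim}
[u_0]_3\le\Cin N^{-\frac15},\qquad
\sum_{k\ge2}(kN)^{2\beta}[\varpi_k]_p^p\le\Cin N^{-2\alpha},
\end{equation}
where $\Cin$ depends only on $\|\Phi\|_{\cM}$. The argument in \cite{LZ} rests on weighted $L^p$ energy estimates for the equations of all the Fourier coefficients, and on a detailed study of the pressure of each mode.

Later N. Liu, Y. Liu and P. Zhang \cite{LLZ} gave an $L^2$ energy proof of global existence in a cylinder, and noted that it also applies in $\R^3$. Their result allows rougher and larger data, and gives exponential decay in $k$ of the coefficients in unweighted $L^2$ norms. It does not contain \eqref{claim}.

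Our aim is a short proof of both the existence and the weighted estimates. One entry of \eqref{claim} has to be corrected, since it is false as stated. Writing $\vv u_k=(u^r_k,v^r_k,u^z_k,v^z_k,u^\theta_k,v^\theta_k)$, our main result is the following.

\begin{thm}\label{thm1}
Let $\Phi\in\cM$. There are $N_0$ and $\Cin$, depending only on $\|\Phi\|_{\cM}$, such that for every integer $N>N_0$ the system \eqref{NS} with data \eqref{data} has a unique global strong solution. This solution has the form \eqref{series}, and for $3\le p\le6$,
\begin{equation}\label{main}
[u_0]_3\le\Cin N^{-1},\qquad [\vv u_2]_p\le\Cin N^{-\frac13-\frac2p},\qquad
[\vv u_k]_p\le\bigl(\Cin N^{-\frac13}\bigr)^k\quad(k\ge3).
\end{equation}
Moreover, let $p,\alpha,\beta$ satisfy \eqref{param}, and put $\gamma:=\frac13+\frac2p(1-\alpha-\beta)\in\,]\frac5{24},\frac13[$.
\begin{enumerate}
\item[(i)] The estimates \eqref{claim} hold with the factor $\sqrt{2N}$ in $\varpi_2$ replaced by $(2N)^\gamma$, and with every $\varpi_k$, $k\ge3$, unchanged.
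\item[(ii)] If in addition $r^{\frac34}\Phi\in L^{12}$, then \eqref{claim} holds with no change, for a constant that depends also on $\|r^{\frac34}\Phi\|_{L^{12}}$.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(1)] The condition in (ii) holds for every $\Phi\in\cM$ that vanishes for large $r$. Indeed, $r^{\frac12}\Phi$ belongs to $H^1(drdz)\subset L^{12}(drdz)$ on the half-plane.
\item[(2)] The proof also gives $\|u\|_{L^5(\R^+\times\R^3)}\le\Cin N^{-\frac15}$. This is the input for the perturbation argument that leads to \cite[Theorem 1.2]{LZ}.
\end{enumerate}
\end{rmk}

The change made in (i) cannot be avoided.

\begin{thm}\label{thm2}
Let $3<p\le6$ and $\kappa>\frac13+\frac2p$. There is a profile $\Phi\in\cM$, independent of $N$, for which
\[
\limsup_{N\to\infty}N^\kappa[v_2^\theta]_p=\infty .
\]
In particular, for every $(p,\alpha,\beta)$ in \eqref{param}, the exponent $\gamma$ in Theorem \ref{thm1} is the largest possible, and the second inequality of \eqref{claim} fails for some $\Phi\in\cM$, whatever the constant.
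\end{thm}

\begin{rmk}
We refer throughout to the arXiv version of \cite{LZ}. In its Section 4, the estimate of the swirl energy $E_p^\theta$, which carries the additional weights, is stated by analogy with that of the other components. However, the swirl equation of the second harmonic contains the pressure term $2NP_2/r$. In our example this term makes $v^\theta_2$ as large as the bound \eqref{main} for the whole of $\vv u_2$. The same mechanism creates the third velocity component of the Taylor-Green vortex \cite{TG}.
\end{rmk}

We close the introduction by fixing some conventions.

\smallskip
\noindent{\bf Notations:} $C$ is an absolute constant, and $a\lesssim b$ means $a\le\Cin b$ with $\Cin$ depending only on an upper bound for $\|\Phi\|_{\cM}$. Convolutions are taken in $\R^3$. A scalar function is called axisymmetric if it does not depend on $\theta$. Since $\|f\|_{(p)}=\|rf\|_{L^p(r^{-3}dx)}$, the norms $\|\cdot\|_{(p)}$ interpolate by H\"older's inequality.

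\section{Ideas and structure of the proof}

We work with the integral form of \eqref{NS},
\begin{equation}\label{mild}
u=e^{t\Delta}\uin+B(u,u),\qquad
B(v,w)(t):=-\int_0^te^{(t-s)\Delta}\mathbb P\dive(v\otimes w)(s)\,ds,
\end{equation}
where $\mathbb P=\mathrm{Id}+\nabla(-\Delta)^{-1}\dive$, and with the terms of its Picard series,
\[
U_1:=e^{t\Delta}\uin,\qquad U_n:=\sum_{j=1}^{n-1}B(U_j,U_{n-j})\quad(n\ge2).
\]
One integration by parts in $\theta$ shows that $U_1$ is small. The term $U_n$ contains no angular frequency above $nN$, so the $k$-th harmonic of $u$ is of order $k$ in the small parameter. To read off weighted norms, we bound each $U_n$ pointwise by an axisymmetric function.

The general tools are classical. The use of \eqref{mild} follows Kato \cite{Kato}, and the principle that oscillation makes the heat flow small is familiar from Cannone \cite{Can}. Pointwise domination of the iterates appears in Calder\'on \cite{Cal} and Lemari\'e-Rieusset \cite{LR16}. Expanding in multilinear terms, and disproving an estimate on the quadratic one, is the scheme of Bejenaru and Tao \cite{BT}.

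Let $\Gamma_t$ be the Poisson kernel at height $\sqrt t$. We set
\[
\Gamma_t(x):=\frac{\sqrt t}{\pi^2(t+|x|^2)^2},\qquad A:=|\Phi|,\qquad\delta:=N^{-\frac13},\qquad
H:=\min\bigl\{\delta^2t^{-\frac12},\ \Gamma_t*A\bigr\}.
\]
Because $r^{-1}\Phi\in L^2$, a cut-off near the axis shows that $\Phi$ and $\uin$ belong to $H^1(\R^3)$, and \eqref{div} gives $\dive\uin=0$. By Sobolev embedding and interpolation,
\begin{equation}\label{A}
\|A\|_{L^q}\lesssim1\quad(2\le q\le6),\qquad \|A\|_{(p)}\lesssim1\quad(3\le p\le6).
\end{equation}

The next two propositions are proved in Sections \ref{sec3} and \ref{sec4} respectively.

\begin{prop}\label{propW}
For $3\le p\le6$ and $g\ge0$, we have $[\Gamma_t*g]_p\le C\bigl(\|g\|_{(p)}+\|g\|_{(3)}\bigr)$.
\end{prop}

\begin{prop}\label{propU}
There is a constant $C_1\lesssim1$ such that, for all $N\ge2$ and at every point of $\R^+\times\R^3$,
\begin{gather}
|U_n|\le C_1^n\delta^{n-1}H\quad(n\ge1),\qquad |U_n|\le(C_1\delta)^n\,\Gamma_t*A\quad(n\ge2),\label{Un}\\
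|U_2|\le CN^{-1}\,\Gamma_t*(rA^2).\label{U2}
\end{gather}
\end{prop}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Choose $N_0\ge2$ so that $C_1\delta\le\frac12$ for $N>N_0$.

\smallskip
\noindent$\bullet$ {\bf Global existence.}
By \eqref{Un}, the series $u:=\sum_nU_n$ converges absolutely, $|u|\le2C_1H$, and $u$ solves \eqref{mild}. In particular $u\in L^\infty(\R^+;L^6)$. Leray's solution $v$ also solves \eqref{mild}, and it is bounded in $L^6$ on $[0,T]$ for each $T<T^*$. The kernel bound \eqref{kernels} below and Young's inequality give
\[
\|(u-v)(t)\|_{L^6}\le C_T\int_0^t(t-s)^{-\frac34}\|(u-v)(s)\|_{L^6}\,ds\qquad(t\le T),
\]
so $u=v$ on $[0,T^*[$. Next, $H^5\le\delta^3t^{-\frac34}(\Gamma_t*A)^{\frac72}$, and Young's inequality with \eqref{A} yields
\[
\int_0^\infty\|u\|_{L^5}^5\,dt\lesssim\delta^3\int_0^\infty t^{-\frac34}\min\{1,t^{-\frac98}\}\,dt\lesssim N^{-1}.
\]
Testing \eqref{NS} with $-\Delta u$, and using $\|\nabla u\|_{L^{10/3}}\le C\|\nabla u\|_{L^2}^{2/5}\|\Delta u\|_{L^2}^{3/5}$, gives the standard inequality
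\[
\frac d{dt}\|\nabla u\|_{L^2}^2+\|\Delta u\|_{L^2}^2\le C\|u\|_{L^5}^5\|\nabla u\|_{L^2}^2 .
\]
By Gronwall's lemma, $T^*=\infty$, $u\in L^\infty(\R^+;H^1)$ and $\nabla u\in L^2(\R^+;H^1)$.

\smallskip
\noindent$\bullet$ {\bf The Fourier expansion.}
Let $R_\phi$ be the rotation by $\phi$ about the axis. Say that a complex vector field $v$ has mode $m$ if $R_\phi^{-1}v(R_\phi x)=e^{im\phi}v(x)$ for all $\phi$. This means that its cylindrical components have the form $f(r,z)e^{im\theta}$. Since $e^{t\Delta}$ and $B$ commute with rotations, $e^{t\Delta}$ preserves modes and $B$ adds them. Thus $U_1$ is a sum of fields of modes $\pm N$, and $U_n$ is a sum of fields of modes $kN$ with $|k|\le n$.

The majorants in Proposition \ref{propU} are axisymmetric, so up to an absolute constant they also bound the Fourier coefficients of $U_n$. Summing over $n$ and writing $U_2^*:=\sup_\theta|U_2|$, we obtain \eqref{series} with
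\begin{equation}\label{coef}
|u_0|+|\vv u_2|\lesssim U_2^*+N^{-1}\Gamma_t*A,\qquad
|\vv u_k|\lesssim(C_1\delta)^k\,\Gamma_t*A\quad(k\ge3).
\end{equation}
In particular, the series \eqref{series} converges uniformly for each $t>0$.

\smallskip
\noindent$\bullet$ {\bf The weighted estimates.}
Let $3\le p\le6$. Proposition \ref{propW} and \eqref{A} give $[\Gamma_t*A]_p\lesssim1$. Hence $[U_2^*]_6\lesssim N^{-\frac23}$ by \eqref{Un}. Since $\|rA^2\|_{(p)}=\|A\|_{(2p)}^2$, the bound \eqref{U2} gives
\begin{equation}\label{U2p}
[U_2^*]_p\le CN^{-1}\bigl(\|A\|_{(2p)}^2+\|A\|_{(6)}^2\bigr),
\end{equation}
and so $[U_2^*]_3\lesssim N^{-1}$. By interpolation,
\begin{equation}\label{U2int}
[U_2^*]_p\le[U_2^*]_3^{\frac6p-1}[U_2^*]_6^{2-\frac6p}\lesssim N^{-\frac13-\frac2p}.
\end{equation}
Together with \eqref{coef}, this proves \eqref{main}.

Now assume \eqref{param}, and put $\mu:=\frac2p(\alpha+\beta)$, so that $\gamma+\mu=\frac13+\frac2p$. Then
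\[
\frac2p<\mu<\frac34-\frac7{4p}<\frac{11}{24},
\]
which gives the stated range of $\gamma$. For all $k\ge2$ it follows that
\begin{equation}\label{term}
N^{2\alpha}(kN)^{2\beta}[\varpi_k]_p^p\le\bigl((kN)^{\mu+\frac12}[\vv u_k]_p\bigr)^p\le\bigl(kN[\vv u_k]_p\bigr)^p .
\end{equation}
For $k\ge3$, \eqref{coef} gives $kN[\vv u_k]_p\lesssim kN(C_1\delta)^k\le C_1^3k2^{3-k}$, so these terms have a bounded sum. With the weight $(2N)^\gamma$, the term $k=2$ is at most $((2N)^{\mu+\gamma}[\vv u_2]_p)^p\lesssim1$. This proves (i).

In case (ii), $\|A\|_{(2p)}\le\|A\|_{(6)}+\|A\|_{(12)}<\infty$. Then \eqref{coef} and \eqref{U2p} bound $N[\vv u_2]_p$, so \eqref{term} is bounded for $k=2$ as well. Theorem \ref{thm1} is proved.
\end{proof}

\section{The estimates of the Poisson kernel}\label{sec3}

We shall use that $\int\Gamma_t\,dx=1$, so that Jensen's inequality applies, and that $\|\Gamma_t\|_{L^q}=C_qt^{-\frac32(1-\frac1q)}$.

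\begin{lem}\label{lemP}
{\rm(i)} For $0<s<t$, we have $\Gamma_{t-s}*\Gamma_s\le\sqrt2\,\Gamma_t$.

{\rm(ii)} If $g\ge0$ is axisymmetric, then $\Gamma_t*g\le Ct^{-1}\|r^{-1}g\|_{L^1}$.
\end{lem}

\begin{proof}
(i) By the semigroup property of the Poisson kernel, the convolution equals $\Gamma_\tau$ with $\sqrt\tau=\sqrt{t-s}+\sqrt s$. Since $t\le\tau\le2t$, we have $\Gamma_\tau\le\sqrt2\,\Gamma_t$.

(ii) A circle $\mathcal C$ meets a ball of radius $\rho$ in an arc of length at most $2\pi\rho$. As $\Gamma_t$ is radial and decreasing, the layer-cake formula gives
\[
\int_{\mathcal C}\Gamma_t(x-y)\,d\ell(y)\le2\pi\int_0^\infty\frac{\sqrt t\,d\rho}{\pi^2(t+\rho^2)^2}=Ct^{-1}.
\]
Apply this to the circles on which $(r,z)$ is constant, and use $dy=d\ell\,dr\,dz$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{propW}}]
Put $\sigma=1-\frac3p\in[0,\frac12]$. From $r(x)^\sigma\le r(y)^\sigma+|x-y|^\sigma$ we get
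\[
r^\sigma(\Gamma_t*g)\le\Gamma_t*(r^\sigma g)+(|x|^\sigma\Gamma_t)*g .
\]
By Young's inequality, the $L^p$ norm of the right-hand side is at most $\|g\|_{(p)}+\||x|^\sigma\Gamma_t\|_{L^q}\|g\|_{L^3}$, where $\frac1q=\frac23+\frac1p$. The norm $\||x|^\sigma\Gamma_t\|_{L^q}$ is finite, and it does not depend on $t$ because $\sigma-3+\frac3q=0$.
\end{proof}

\section{The proof of Proposition \ref{propU}}\label{sec4}

Let $G_t$ be the heat kernel and $K_t$ the kernel of $e^{t\Delta}\mathbb P\dive$. We recall the classical Oseen estimate $|K_t(x)|\le C(\sqrt t+|x|)^{-4}$ (see \cite[Chapter 11]{LR02}). With the explicit form of $G_t$, it gives
\begin{equation}\label{kernels}
G_t+\sqrt t\,|\nabla G_t|+\sqrt t\,|K_t|\le C\Gamma_t .
\end{equation}
Since $\int_0^t(t-s)^{-\frac12}s^{-\frac12}ds=\pi$, Lemma \ref{lemP}(i) shows that for any $g=g(x)\ge0$,
\begin{equation}\label{dom}
|v(s)||w(s)|\le s^{-\frac12}\,\Gamma_s*g\ \text{ for all }s>0\quad\Longrightarrow\quad|B(v,w)(t)|\le C\,\Gamma_t*g .
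\end{equation}

The oscillation of the data enters the estimates only through the next lemma.

\begin{lem}\label{lemH}
For $N\ge2$ and $0\le\sigma\le1$, we have $|U_1(t)|\le C(N\sqrt t)^{-\sigma}\,\Gamma_t*(r^\sigma A)$.
\end{lem}

\begin{proof}
Each Cartesian component of $\uin$ is a sum of at most four functions $f(r,z)e^{im\theta}$ with $|f|\le CA$ and $|m|\ge N-1\ge N/2$. Let $y=(r\cos\theta,r\sin\theta,z)$, so that $|\partial_\theta G_t(x-y)|\le r|\nabla G_t(x-y)|$. Estimating either directly or after one integration by parts, we obtain from \eqref{kernels}
\[
\Bigl|\int_0^{2\pi}G_t(x-y)e^{im\theta}\,d\theta\Bigr|\le C\min\Bigl\{1,\frac r{N\sqrt t}\Bigr\}\int_0^{2\pi}\Gamma_t(x-y)\,d\theta .
\]
The minimum is at most $(r/(N\sqrt t))^\sigma$. Multiply by $|f|$ and integrate with respect to $r\,dr\,dz$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{propU}}]
$\bullet$ {\bf The first two terms.}
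Jensen's inequality and Lemma \ref{lemP}(ii) give
\[
\bigl(\Gamma_t*(r^{\frac23}A)\bigr)^6\le\Gamma_t*(r^4A^6)\le Ct^{-1}\|r^{\frac12}A\|_{L^6}^6 .
\]
Thus Lemma \ref{lemH} with $\sigma=\frac23$ yields $|U_1|\lesssim\delta^2t^{-\frac12}$. With $\sigma=0$ it yields $|U_1|\le C\Gamma_t*A$. Hence $|U_1|\lesssim H$.

With $\sigma=\frac12$ and Jensen's inequality, the same lemma gives $|U_1(s)|^2\le CN^{-1}s^{-\frac12}\Gamma_s*(rA^2)$. Now \eqref{U2} follows from \eqref{dom}.

\smallskip
\noindent$\bullet$ {\bf The bilinear estimate.}
Suppose that $|v|,|w|\le H$. Since $H(s)^2\le\delta^2s^{-\frac12}\Gamma_s*A$, \eqref{dom} gives $|B(v,w)|\le C\delta^2\Gamma_t*A$. We also have $H(s)^2\le\delta^3s^{-\frac34}(\Gamma_s*A)^{\frac12}$, and therefore $\|H(s)^2\|_{L^6}\le\delta^3s^{-\frac34}\|A\|_{L^3}^{1/2}$. As $\|K_t\|_{L^{6/5}}\le Ct^{-\frac34}$, H\"older's inequality gives
\[
|B(v,w)(t)|\lesssim\delta^3\int_0^t(t-s)^{-\frac34}s^{-\frac34}\,ds=C\delta^3t^{-\frac12}.
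\]
So there is a constant $1\le C_0\lesssim1$ such that $|U_1|\le C_0H$ and
\begin{equation}\label{bil}
|v|,|w|\le H\quad\Longrightarrow\quad|B(v,w)|\le C_0\,\delta\min\{H,\ \delta\,\Gamma_t*A\}.
\end{equation}

\smallskip
\noindent$\bullet$ {\bf The induction.}
Let $c_1=1$ and $c_n=\sum_{j=1}^{n-1}c_jc_{n-j}$. These are the Catalan numbers, and $c_n\le4^{n-1}$. If $n\ge2$ and $|U_j|\le c_jC_0^{2j-1}\delta^{j-1}H$ for all $j<n$, then \eqref{bil} gives
\[
|U_n|\le c_nC_0^{2n-1}\delta^{n-1}\min\{H,\ \delta\,\Gamma_t*A\}.
\]
This closes the induction and proves \eqref{Un} with $C_1=4C_0^2$.
\end{proof}

\section{The proof of Theorem \ref{thm2}}

This section is not used in the proof of Theorem \ref{thm1}. For $N\ge2$, let $Q_N(\Phi)$ be the coefficient of $\sin2N\theta$ in $U_2\cdot\vv e_\theta$. By \eqref{U2int}, which requires no smallness, $Q_N$ is a bounded quadratic map from $\cM$ into the space with norm $[\,\cdot\,]_p$. Summing \eqref{Un} over $n\ge3$ gives
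\begin{equation}\label{rem}
[v_2^\theta-Q_N(\Phi)]_p\lesssim N^{-1}\qquad(N>N_0).
\end{equation}

\begin{lem}\label{lemQ}
Let $3<p\le6$. There is a bounded sequence $(\Phi_N)$ in $\cM$ such that
\[
\liminf_{N\to\infty}N^{\frac13+\frac2p}[Q_N(\Phi_N)]_p>0 .
\]
\end{lem}

We first deduce the theorem from this lemma.

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Since $\frac13+\frac2p<1$, we may assume that $\kappa\le1$. Suppose that $\limsup N^\kappa[v_2^\theta]_p<\infty$ for every $\Phi\in\cM$. By \eqref{rem}, $\sup_{N\ge2}N^\kappa[Q_N(\Phi)]_p<\infty$ for every $\Phi$. By polarization, the symmetric bilinear maps associated with $N^\kappa Q_N$ are pointwise bounded on $\cM\times\cM$. The Banach-Steinhaus theorem, applied in each variable, shows that they are uniformly bounded. This contradicts Lemma \ref{lemQ}.

Finally, \eqref{claim} with the weight $(2N)^{\gamma'}$ on $v_2^\theta$ would bound $N^{\gamma'+\mu}[v^\theta_2]_p$, where $\mu=\frac2p(\alpha+\beta)$. If $\gamma'>\gamma$, and in particular if $\gamma'=\frac12$, then $\gamma'+\mu>\frac13+\frac2p$, so this bound fails for some $\Phi$.
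\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lemQ}}]
We place the data on a ring of radius $N$, where the angular wavelength is of order one. Write $x'=(x_1,x_3)$ and $\Delta'=\partial_1^2+\partial_3^2$. Fix a smooth function $\psi(x')$, supported in the unit disc and equal to $x_1x_3$ near the origin. Define $\Phi_N$ by
\[
(a^r,a^z)=N^{\frac13}r^{-1}(-\partial_3\psi,\partial_1\psi)(r-N,z),\qquad a^\theta=b^r=b^\theta=b^z=0 .
\]
Then \eqref{div} holds. The profile and its first derivatives are $O(N^{-\frac23})$, and they are supported in a set of volume $O(N)$ on which $|r-N|\le1$. Hence $\|r^{\frac12}\Phi_N\|_{L^6}=O(1)$, and the other three terms of $\|\Phi_N\|_{\cM}$ are $O(N^{-\frac16})$.

\smallskip
\noindent$\bullet$ {\bf The limit $N\to\infty$.}
Let $e_1,e_2,e_3$ be the Cartesian basis. At the point $x+Ne_1$ we have $r-N\to x_1$, $N\theta\to x_2$, $\vv e_r\to e_1$ and $\vv e_\theta\to e_2$, locally uniformly in $x$. Therefore the fields $N^{\frac23}\uin(x+Ne_1)$ are uniformly bounded and converge locally uniformly to
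\[
W(x):=w_0(x')\cos x_2,\qquad w_0:=-\partial_3\psi\,e_1+\partial_1\psi\,e_3 .
\]
Since $\|G_t\|_{L^1}=1$ and $\|K_t\|_{L^1}\le Ct^{-\frac12}$, dominated convergence shows that for each $t>0$, locally uniformly in $x$,
\begin{equation}\label{lim}
N^{\frac43}U_2(t,x+Ne_1)\longrightarrow V(t,x):=B(e^{s\Delta}W,e^{s\Delta}W)(t,x).
\end{equation}

\smallskip
\noindent$\bullet$ {\bf The computation of $V\cdot e_2$.}
We have $e^{s\Delta}W=w(s,x')\cos x_2$, where $w=e^{s(\Delta'-1)}w_0$ is solenoidal and has no $e_2$ component. So
\[
\dive(e^{s\Delta}W\otimes e^{s\Delta}W)=\tfrac12(1+\cos2x_2)\,w\cdot\nabla w
\]
has no $e_2$ component either, and only the gradient part of $\mathbb P$ contributes to $V\cdot e_2$. With $f:=\dive(w\cdot\nabla w)$, which is a Schwartz function of $x'$, we find
\[
V\cdot e_2=h(t,x')\sin2x_2,\qquad h(t):=\int_0^te^{(t-s)(\Delta'-4)}(4-\Delta')^{-1}f(s)\,ds .
\]
Near the origin $w_0=-x_1e_1+x_3e_3$, so $f|_{s=0}=2$ there. Thus $\partial_th|_{t=0}=(4-\Delta')^{-1}f|_{s=0}$ is not identically zero, and the continuous function $h$ does not vanish identically on $]0,1[\times\R^2$.

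\smallskip
\noindent$\bullet$ {\bf The lower bound.}
The function $U_2^\theta:=U_2\cdot\vv e_\theta$ of $(t,r,\theta,z)$ is $\frac{2\pi}N$-periodic in $\theta$. So \eqref{lim} gives
\[
q_N(t,x'):=N^{\frac43}Q_N(\Phi_N)(t,N+x_1,x_3)
=\frac{N^{\frac43}}\pi\int_0^{2\pi}U_2^\theta\Bigl(t,N+x_1,\frac\eta N,x_3\Bigr)\sin2\eta\,d\eta\longrightarrow h(t,x').
\]
Bounding the supremum in time from below by the integral over $]0,1[$, we have
\[
N^{\frac p3+2}[Q_N(\Phi_N)]_p^p\ge2\pi\int_0^1\!\int_{x_1>-N}|q_N|^p\Bigl(1+\frac{x_1}N\Bigr)^{p-2}dx'\,dt .
\]
By Fatou's lemma, the lower limit of the right-hand side is at least $2\pi\int_0^1\int_{\R^2}|h|^p\,dx'\,dt>0$. This proves the lemma.
\end{proof}

\end{document}
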